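\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dq}{\partial_{q'}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[A short construction of Euler vortex pairs]{A short construction of vortex pairs with fine asymptotics for incompressible Euler equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incompressible $2d$ Euler equation
$$\omega_t+\nabla^\perp\Psi\cdot\nabla\omega=0,\quad \Psi=(-\Delta)^{-1}\omega,\quad\hbox{in }\R^2\times(0,\infty)$$
has travelling waves made of two opposite vortices of radius about $\ve$, centred at $(0,\pm q)$. D\'avila, del Pino, Musso and Parmeshwar estimated the stream function and the speed of such a pair, together with two derivatives in $q$. We give a short, self-contained proof of their theorem. It applies the implicit function theorem once, on a fixed disc, with $\ve/2q$ and $1/\log(2q/\ve)$ as independent parameters. The derivative estimates then come from the chain rule.
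\end{abstract}

\maketitle

\section{Introduction}

We consider a planar ideal fluid, whose vorticity $\omega$ and stream function $\Psi$ evolve by
\begin{equation}\label{euler}
\omega_t+\nabla^\perp\Psi\cdot\nabla\omega=0,\quad -\Delta\Psi=\omega\quad\text{in }\R^2\times(0,\infty),
\end{equation}
where $\nabla^\perp\Psi=(\Psi_{x_2},-\Psi_{x_1})$. Two point vortices of masses $\pm M$ placed at $\pm qe_2$ translate in the direction $e_1$ with speed $M/4\pi q$. The {\em desingularization problem} for this configuration asks for regular travelling waves of \eqref{euler} with vorticity concentrated near the two points. A wave of speed $c$ is obtained whenever $\omega$ is locally a $C^1$ function of $\Psi-cx_2$, so the problem is a semilinear elliptic one.

\medskip
Vortex pairs go back to Norbury \cite{norbury}, Turkington \cite{turkington} and Burton \cite{burton}. Concentrated pairs with a power nonlinearity were found variationally by Smets and Van Schaftingen \cite{SVS}. See \cite{CLZ} for other nonlinearities and \cite{CLW} for a reduction method in bounded domains. D\'avila, del Pino, Musso and Parmeshwar \cite{DDMP} obtained precise estimates for the pair and for its dependence on $q$, which they use in \cite{DDMP2} to build global-in-time solutions with four vortices. Our purpose is to give a simpler proof of the main theorem of \cite{DDMP}.

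\medskip
Let us fix the setting, which is that of \cite{DDMP}. Let $\gamma>3$, so that $f(t)=t_+^\gamma$ belongs to $C^3(\R)$. Let $\Gamma$ be the radial classical solution of
$$\Delta\Gamma+f(\Gamma)=0\ \text{ in }\R^2,\quad \{\Gamma>0\}=B_1,$$
and put $M=\int_{\R^2}f(\Gamma)$ and $m=M/2\pi$. Since $r\Gamma'(r)=-\int_0^r f(\Gamma(t))\,t\,dt$, we have
\begin{equation}\label{gamma}
\Gamma'(r)<0\ \text{ for }r>0,\quad \lim_{r\to0}\frac{\Gamma'(r)}{r}<0,\quad \Gamma(r)=-m\log r\ \text{ for }r\geq1.
\end{equation}
Fix $s>0$ and write $q'=q/\ve$. We look for a stream function
\begin{equation}\label{ansatz}
\Psi_\ve(x)=\Gamma\Big(\frac{x-qe_2}{\ve}\Big)-\Gamma\Big(\frac{x+qe_2}{\ve}\Big)+\psi_{q'}\Big(\frac x\ve\Big)
\end{equation}
and a speed $c$ such that
\begin{equation}\label{pde}
\begin{aligned}
-\ve^2\Delta\Psi_\ve={}&f\big(\Psi_\ve-cx_2-|\log\ve|\,\Omega\big)\chi_{B_s(qe_2)}\\
&-f\big(-\Psi_\ve+cx_2-|\log\ve|\,\Omega\big)\chi_{B_s(-qe_2)}\quad\text{in }\R^2,
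\end{aligned}
\end{equation}
where $\chi$ denotes an indicator function and $\Omega$ is prescribed by
\begin{equation}\label{omega}
|\log\ve|\,\Omega=-\Gamma(2q'e_2)-cq.
\end{equation}
The result is Theorem 1.1 of \cite{DDMP}, with the uniformity in $q$ made explicit.

\begin{theorem}\label{main}
Let $\gamma>3$, $s>0$ and $Q>1$. There are $\ve_0,C>0$ with the following property. For $0<\ve<\ve_0$ and $Q^{-1}<q<Q$, problem \eqref{pde}--\eqref{omega} has a classical solution of the form \eqref{ansatz}, with $\psi_{q'}$ even in the first variable and odd in the second, and with speed
$$c=\frac m{2q}+g(q').$$
For fixed $\ve$, both $g(q')$ and $\psi_{q'}(y)$ are of class $C^2$ in $q'$, and
\begin{align}
\|\psi_{q'}\|_{L^\infty(\R^2)}+\|\dq\psi_{q'}\|_{L^\infty(\R^2)}+\|\dq^2\psi_{q'}\|_{L^\infty(\R^2)}&\leq C\ve^2,\label{psi-bounds}\\
\ve^2|g|+\ve|\dq g|+|\dq^2g|&\leq C\ve^4.\label{g-bounds}
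\end{align}
\end{theorem}

The proof in \cite{DDMP} is a Lyapunov--Schmidt reduction. It needs a projected linear theory in the whole plane that is uniform in $\ve$, a contraction argument and a reduced equation for $c$. Differentiability in $q'$ is then obtained through difference quotients, and the bounds through several rounds of improvement.

\medskip
These steps can be avoided. Seen from the centre of the upper vortex, at scale $\ve$, the problem is an integral equation on a fixed disc. It depends on $(q,\ve)$ only through
\begin{equation}\label{parameters}
\delta=\frac1{2q'},\qquad \tau=\frac1{\log(2q')}.
\end{equation}
We regard $\delta$ and $\tau$ as independent and divide the unknowns by their expected size $\delta^2$. The resulting system is of class $C^2$ near $\delta=\tau=0$, and at that point it is linear and invertible. So its solution is a $C^2$ function of $(\delta,\tau)$, and each derivative in $q'$ gains a factor $\delta$. We place the centres of mass of the vortices exactly at $\pm qe_2$. This takes the place of the orthogonality condition in the proof in \cite{DDMP}, which is not part of the theorem.

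\medskip
Several of the ideas have precedents. Hmidi and Mateu \cite{HM} constructed pairs of vortex patches by the implicit function theorem at the point vortex limit. Franzoi, Hmidi and Montalto \cite{FHM} do so with the inverse separation as the parameter and the speed as a multiplier. Long, Wang and Zeng \cite{LWZ} give a perturbative construction of concentrated Lipschitz vorticities by conformal maps. Recentring at a radial core, with constraints on mass and centre, also appears in the uniqueness theory of Abe, Jeong, Qin and Zhan \cite{AJQZ} for the nonlinearity $t_+$. The use of an inverse logarithm as a second variable is borrowed from Lanza de Cristoforis' approach to planar domains with small holes, see \cite{DLM}. Finally, Lemma \ref{linear} is a form of the nondegeneracy of $\Gamma$ due to Dancer and Yan \cite{DY}, and we include its proof. None of the results of these papers is assumed below.

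\medskip
In Section \ref{construction} we derive the system on the disc, solve it, and recover the vortex pair. In Section \ref{dependence} we prove \eqref{psi-bounds} and \eqref{g-bounds}.

\section{Construction of the Vortex Pair}\label{construction}

We write $B=B_2(0)$, $\bar z=(z_1,-z_2)$, $\rho_0=f(\Gamma)$ and $V=f'(\Gamma)$. Integrals without a stated domain are over $B$. Let
$$K\eta(z)=\frac1{2\pi}\int\log\frac1{|z-w|}\,\eta(w)\,dw,\quad z\in\R^2.$$
By Newton's theorem and \eqref{gamma}, $\Gamma=K\rho_0$. We use two standard facts on this potential.

\begin{itemize}
\item[(K1)] $K$ is bounded from $C(\oB)$ to $C^{1,1/2}(\oB)$, hence compact from $C(\oB)$ to $C^1(\oB)$. Its gradient is obtained by differentiating the kernel. See \cite[Lemma 4.1 and Theorem 9.9]{GT}.
\item[(K2)] If $\eta\in C^1(\R^2)$ is supported in $B$, then $K\eta\in C^2(\R^2)$ and $-\Delta K\eta=\eta$. If $\int\eta=0$, then $\|K\eta\|_{C^2(\R^2)}\leq C\|\eta\|_{C^1}$. If moreover $\int w\,\eta(w)\,dw=0$, then $K\eta=O(|z|^{-2})$ at infinity.
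\end{itemize}
The bounds in (K2) follow from $\nabla K\eta=K\nabla\eta$ for $|z|\leq3$, and from Taylor expansion of the kernel in $w$ for $|z|\geq 3$.

\subsection{A System on a Fixed Disc}
We work in the variables $y=x/\ve$ and $z=y-q'e_2$, and set $\kappa=\ve c$. If the upper vortex has profile $\rho(z)$, supported in $B$, the stream function of the pair is
\begin{equation}\label{Psi}
\Psi(y)=K\rho(y-q'e_2)-K\rho(\bar y-q'e_2).
\end{equation}
Condition \eqref{omega} reads $|\log\ve|\,\Omega=m/\tau-\kappa q'$. The argument of $f$ in the first term on the right of \eqref{pde} is therefore
\begin{equation}\label{U}
U(z)=\Psi(q'e_2+z)-\kappa z_2-\frac m\tau
=\frac1{2\pi}\int\log\frac{|2q'e_2+z-\bar w|}{|z-w|}\,\rho(w)\,dw-\kappa z_2-\frac m\tau.
\end{equation}
For $|\zeta|\leq4$ and $|\delta|<1/4$ we have $\log|e_2+\delta\zeta|=\delta\zeta_2+\delta^2h(\delta,\zeta)$, where
\begin{equation}\label{h}
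h(\delta,\zeta)=-\re\sum_{n\geq2}\frac{(-\delta)^{n-2}}{n}(\zeta_2+i\zeta_1)^n
\end{equation}
is smooth, and even in $\zeta_1$. Define
$$H_\delta\rho(z)=\frac1{2\pi}\int h(\delta,z-\bar w)\rho(w)\,dw.$$
Now $\log|2q'e_2+\zeta|=1/\tau+\log|e_2+\delta\zeta|$. Hence, if $\int z_2\rho=0$, then
\begin{equation}\label{U-expanded}
U=K\rho+\frac1\tau\Big(\frac1{2\pi}\int\rho-m\Big)+\Big(\frac\delta{2\pi}\int\rho-\kappa\Big)z_2+\delta^2H_\delta\rho\quad\text{in }\oB.
\end{equation}

\medskip
We want $\rho=f(U)$. We take the constant term and the coefficient of $z_2$ in \eqref{U-expanded} as new unknowns $\delta^2\alpha$ and $\delta^2\beta$. For $v$ in
$$E=\{v\in C^1(\oB): v\text{ is even in }z_1\}$$
we set
\begin{equation}\label{sigma}
u=\Gamma+\delta^2v,\qquad \sigma=v\int_0^1f'(\Gamma+t\delta^2v)\,dt,\qquad \rho=f(u)=\rho_0+\delta^2\sigma.
\end{equation}
The system to be solved for $(v,\alpha,\beta)\in E\times\R^2$ is
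\begin{equation}\label{system}
v-K\sigma-\alpha-\beta z_2=H_\delta\rho,\qquad \int\sigma=2\pi\tau\alpha,\qquad \int z_2\sigma=0.
\end{equation}
It makes sense for all real $\tau$ and all $|\delta|<1/4$, whether or not \eqref{parameters} holds.

\subsection{The Limiting Linear Problem}
At $\delta=\tau=0$ we have $\sigma=Vv$, and \eqref{system} becomes $L(v,\alpha,\beta)=(H_0\rho_0,0,0)$, where
$$L(v,\alpha,\beta)=\Big(v-K(Vv)-\alpha-\beta z_2,\ \int Vv,\ \int z_2Vv\Big).$$

\begin{lemma}\label{linear}
The operator $L$ is an isomorphism of $E\times\R^2$.
\end{lemma}

\begin{proof}
By (K1), $L$ is a compact perturbation of the identity, so it is enough to prove injectivity. Let $L(v,\alpha,\beta)=0$, and extend $v$ to $\R^2$ by the formula $v=K(Vv)+\alpha+\beta z_2$. The mass and the first moments of $Vv$ vanish, the moment in $z_1$ by evenness. By (K2), $v\in C^2(\R^2)$ and
\begin{equation}\label{kernel}
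\Delta v+Vv=0\ \text{ in }\R^2,\qquad v=\alpha+\beta z_2+O(|z|^{-2})\ \text{ as }|z|\to\infty.
\end{equation}
Write $z=r(\sin\theta,\cos\theta)$, so that $v$ is even in $\theta$. Its Fourier coefficients $v_k(r)=\int_{-\pi}^\pi v\cos k\theta\,d\theta$ satisfy
\begin{equation}\label{ode}
(rv_k')'+\Big(rV-\frac{k^2}r\Big)v_k=0,\quad r>0.
\end{equation}

\medskip
For $k=0,1$, the scaling and translation invariance of the equation for $\Gamma$ give the solutions
$$Z_0=r\Gamma'+\frac2{\gamma-1}\Gamma,\qquad Z_1=\Gamma'$$
of \eqref{ode}. The Wronskian $r(v_k'Z_k-v_kZ_k')$ is constant and tends to $0$ as $r\to0$, so $v_k$ is a multiple of $Z_k$. At infinity $Z_0$ is unbounded, while $v_0=2\pi\alpha+O(r^{-2})$. Likewise $Z_1=-m/r$, while $v_1=\pi\beta r+O(r^{-2})$. This forces $v_0=v_1=0$ and $\alpha=\beta=0$.

\medskip
For $k\geq2$, the quotient $p=v_k/Z_1$ is well defined by \eqref{gamma}, and satisfies
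$$(rZ_1^2p')'=\frac{k^2-1}{r}Z_1^2\,p.$$
It therefore has no positive maximum and no negative minimum in $(0,\infty)$. Also $v_k=O(r^2)$ as $r\to0$ by Taylor's formula, and $v_k=O(r^{-2})$ as $r\to\infty$ by \eqref{kernel}. By \eqref{gamma}, $p$ tends to $0$ at both ends, so $p=0$. Thus $v=0$.
\end{proof}

\subsection{The Nonlinear Problem}

\begin{lemma}\label{nonlinear}
There is $\delta_0>0$ such that \eqref{system} has a solution $(v,\alpha,\beta)\in E\times\R^2$ that is a $C^2$ function of $(\delta,\tau)\in[-\delta_0,\delta_0]^2$. It satisfies $\int\rho\geq M/2$, and $u<0$ for $3/2\leq|z|\leq2$.
\end{lemma}

\begin{proof}
Since $f'\in C^2(\R)$, the map $(\delta,v)\mapsto\sigma$ in \eqref{sigma} is $C^2$ from $\R\times E$ to $C(\oB)$. The operators $K$ and $H_\delta$ are bounded from $C(\oB)$ to $C^1(\oB)$ and preserve evenness in $z_1$, and $H_\delta$ depends smoothly on $\delta$. So \eqref{system} is a $C^2$ equation in $E\times\R^2$. At $\delta=\tau=0$ it has the solution $L^{-1}(H_0\rho_0,0,0)$, and its derivative in $(v,\alpha,\beta)$ is $L$. The implicit function theorem applies by Lemma \ref{linear}. The last two assertions hold for small $\delta_0$ because $u=\Gamma+O(\delta^2)$ uniformly in $\oB$.
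\end{proof}

\subsection{Recovering the Vortex Pair}
From now on $\delta$ and $\tau$ are given by \eqref{parameters}, $Q^{-1}<q<Q$, and $\ve$ is small. Thus $\delta=\ve/2q$ is comparable to $\ve$. Constants $C$ depend only on $\gamma$, $s$ and $Q$. Take the solution from Lemma \ref{nonlinear} and extend $\rho$ by zero, so that $\rho\in C^1(\R^2)$ is supported in $\overline{B_{3/2}}$. Define $\Psi$ by \eqref{Psi}, and define the speed by
\begin{equation}\label{kappa}
\ve c=\kappa=\delta(m+\delta^2\tau\alpha)-\delta^2\beta.
\end{equation}

\begin{lemma}\label{full}
The function $\Psi_\ve(x)=\Psi(x/\ve)$ is even in $x_1$, odd in $x_2$, and is a classical solution of \eqref{pde}--\eqref{omega}.
\end{lemma}

\begin{proof}
The symmetries are clear from \eqref{Psi}. By \eqref{system},
\begin{equation}\label{moments}
\int\rho=2\pi(m+\delta^2\tau\alpha),\qquad \int z_2\rho=0.
\end{equation}
Inserting \eqref{kappa} and \eqref{moments} in \eqref{U-expanded}, and using $K\rho_0=\Gamma$, we get
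\begin{equation}\label{U=u}
U=K\rho+\delta^2(\alpha+\beta z_2+H_\delta\rho)=\Gamma+\delta^2v=u\quad\text{in }\oB.
\end{equation}

\medskip
We claim that $U<0$ in the annulus $2\leq|z|\leq s/\ve$. There $\Delta U=\rho(\bar z-2q'e_2)\geq0$, so it suffices to look at the boundary. On $|z|=2$ we have $U=u<0$. On $|z|=s/\ve$, the quotient inside the logarithm in \eqref{U} is at most $1+(2q'+4)/(s/\ve-2)\leq C$, and $|\kappa z_2|\leq C\delta/\ve\leq C$. Hence $U\leq C-m/\tau<0$ on this circle, which proves the claim.

\medskip
It follows that $\rho=f(U)\chi_{B_{s/\ve}(0)}$ in all of $\R^2$. In the identity
$$-\Delta\Psi(y)=\rho(y-q'e_2)-\rho(\bar y-q'e_2),$$
the first term on the right is thus the first term on the right of \eqref{pde}. The second terms agree because $\Psi$ is odd in $y_2$.
\end{proof}

\section{Dependence of the Vortex Pair on the Separation}\label{dependence}

From \eqref{parameters} we have $\dq\delta=-2\delta^2$ and $\dq\tau=-2\delta\tau^2$. Let $G$ be a $C^2$ function on $[-\delta_0,\delta_0]^2$ with values in a Banach space. For an integer $n\geq0$,
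$$\dq(\delta^nG)=-2\delta^{n+1}\big(nG+\delta\,\partial_\delta G+\tau^2\partial_\tau G\big).$$
Using this formula twice gives
\begin{equation}\label{chain}
\big\|\dq^j\big(\delta^nG(\delta,\tau)\big)\big\|\leq C_{n,G}\,\delta^{n+j},\quad j=0,1,2.
\end{equation}

\medskip
We begin with the speed. The only further input is the classical fact that a vortex does not move its own centre of mass.

\begin{lemma}\label{speed}
The function $g=c-m/2q$ is $C^2$ in $q'$ and satisfies \eqref{g-bounds}.
\end{lemma}

\begin{proof}
Since $u<0$ near $\partial B$, we have $\int\rho\,\partial_2u=\int\partial_2(u_+^{\gamma+1})/(\gamma+1)=0$. Since the kernel of $\partial_2K$ is odd, we also have $\int\rho\,\partial_2K\rho=0$. So \eqref{U=u} gives
$$\beta\int\rho=-\int\rho\,\partial_2H_\delta\rho.$$
By \eqref{h},
$$\partial_{\zeta_2}h=-\zeta_2+\delta h_1,\qquad h_1(\delta,\zeta)=\re\frac{(\zeta_2+i\zeta_1)^2}{1+\delta(\zeta_2+i\zeta_1)}.$$
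For $\zeta=z-\bar w$ we have $\zeta_2=z_2+w_2$, and this term contributes nothing, by \eqref{moments}. Therefore $\beta=-\delta J$, where
$$J=\frac1{2\pi\int\rho}\iint h_1(\delta,z-\bar w)\rho(z)\rho(w)\,dz\,dw$$
is a $C^2$ function of $(\delta,\tau)$ by Lemma \ref{nonlinear}. Since $\delta/\ve=1/2q$, formula \eqref{kappa} becomes
\begin{equation}\label{g}
g=\ve^{-1}\delta^3(\tau\alpha+J).
\end{equation}
Now \eqref{chain} gives $|\dq^jg|\leq C\ve^{-1}\delta^{3+j}\leq C\ve^{2+j}$ for $j=0,1,2$.
\end{proof}

Next we estimate the remainder in \eqref{ansatz}, which is
$$\psi_{q'}=\Psi-\mathring\Psi,\qquad \mathring\Psi(y)=\Gamma(y-q'e_2)-\Gamma(y+q'e_2).$$
It has the symmetries of $\Psi$.

\begin{lemma}\label{remainder}
The function $\psi_{q'}(y)$ is $C^2$ in $(q',y)$ and satisfies \eqref{psi-bounds}.
\end{lemma}

\begin{proof}
Throughout, $j=0,1,2$, and dots denote derivatives in $q'$ at fixed $z$. The map $u\mapsto f(u)$ is $C^2$ from $E$ to $E$, because $\nabla f(u)=f'(u)\nabla u$ and $f,f'\in C^2(\R)$. So $q'\mapsto\rho$ is $C^2$ with values in $E$, and
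$$\rho-\rho_0=\delta^2\sigma,\qquad \dot\rho=f'(u)\dot u,\qquad \ddot\rho=f'(u)\ddot u+f''(u)\dot u^2.$$
The functions $\sigma$, $f'(u)$ and $f''(u)$ are bounded in $C^1(\oB)$, since $f\in C^3(\R)$. By \eqref{chain}, $\dot u$ and $\ddot u$ are $O(\delta^3)$ in $C^1(\oB)$. Hence $\|\dq^j(\rho-\rho_0)\|_{C^1}\leq C\delta^2$.

\medskip
We now split off the excess mass. Let $\lambda=\delta^2\tau\alpha/m$. By \eqref{chain} and $\delta\leq\tau$, we have $|\dq^j\lambda|\leq C\tau\delta^2$. By \eqref{moments}, the function $\rho-(1+\lambda)\rho_0$ has zero integral for every $q'$. So by (K2), its potential $\phi=K(\rho-(1+\lambda)\rho_0)$ is a $C^2$ function of $q'$ with values in $C^2(\R^2)$, and
\begin{equation}\label{phi}
\|\dq^j\phi\|_{C^2(\R^2)}\leq C\delta^2.
\end{equation}
From \eqref{Psi} and $K\rho_0=\Gamma$,
$$\psi_{q'}(y)=\lambda\mathring\Psi(y)+\phi(y-q'e_2)-\phi(\bar y-q'e_2).$$
Differentiate this $j$ times in $q'$ at fixed $y$. The last two terms give $O(\delta^2)$, by \eqref{phi}. For the first, note that $\Gamma(z)+m\log(1+|z|)$, $\nabla\Gamma$ and $D^2\Gamma$ are bounded in $\R^2$. Thus
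$$|\mathring\Psi|\leq C+m\log(1+2q')\leq C/\tau,\qquad |\dq\mathring\Psi|+|\dq^2\mathring\Psi|\leq C,$$
and so $|\dq^j(\lambda\mathring\Psi)|\leq C\delta^2$ as well.
\end{proof}

Lemmas \ref{full}, \ref{speed} and \ref{remainder} together prove Theorem \ref{main}.

\begin{remark}
The construction also gives $|g|\leq C\ve^4$, in place of the bound $C\ve^2$ in \eqref{g-bounds}. This is the order found for patches in \cite{FHM} and for viscous dipoles in \cite{DG}. By \eqref{g}, it suffices to check that $J$ and $\alpha$ are $O(\delta^2)$.

The function $h_1$ is harmonic in $\zeta$ and vanishes at $\zeta=0$. By the mean value property, the double integral in $J$ vanishes when $\rho$ is replaced by $\rho_0$. So $J=O(\delta^2)$.

Next, $H_0\rho_0=\frac m2(z_1^2-z_2^2)$ lies in the Fourier mode $\cos2\theta$. The projection onto this mode commutes with $v\mapsto K(Vv)$. By Lemma \ref{linear}, the solution at $\delta=\tau=0$ is therefore $(v^*,0,0)$ with $v^*$ in this mode, and it solves \eqref{system} at $\delta=0$ for every $\tau$. Moreover, \eqref{system} is invariant under $(\delta,v(z),\alpha,\beta)\mapsto(-\delta,v(\bar z),\alpha,-\beta)$. The local uniqueness in the implicit function theorem now shows that, near the origin, $\alpha(0,\tau)=0$ and $\alpha$ is even in $\delta$. Since $\alpha$ is $C^2$, we get $\alpha=O(\delta^2)$.
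\end{remark}

\begin{thebibliography}{99}

\bibitem{AJQZ}
{\sc K.~Abe, I.-J.~Jeong, G.~Qin, and W.~Zhan}, {\em A variational family of traveling vortex dipoles: transition, uniqueness, and stability}, arXiv:2609.17962 (2026).

\bibitem{burton}
{\sc G.~R.~Burton}, {\em Steady symmetric vortex pairs and rearrangements}, Proc. Roy. Soc. Edinburgh Sect. A, 108 (1988), pp.~269--290.

\bibitem{CLZ}
{\sc D.~Cao, S.~Lai, and W.~Zhan}, {\em Traveling vortex pairs for 2D incompressible Euler equations}, Calc. Var. Partial Differential Equations, 60 (2021); arXiv:2012.10918.

\bibitem{CLW}
{\sc D.~Cao, Z.~Liu, and J.~Wei}, {\em Regularization of point vortices pairs for the Euler equation in dimension two}, Arch. Ration. Mech. Anal., 212 (2014), pp.~179--217.

\bibitem{DLM}
{\sc M.~Dalla Riva, M.~Lanza de Cristoforis, and P.~Musolino}, {\em Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach}, Springer, Cham, 2021.

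\bibitem{DY}
{\sc E.~N.~Dancer and S.~Yan}, {\em The Lazer--McKenna conjecture and a free boundary problem in two dimensions}, J. Lond. Math. Soc. (2), 78 (2008), pp.~639--662.

\bibitem{DDMP}
{\sc J.~D\'avila, M.~del Pino, M.~Musso, and S.~Parmeshwar}, {\em Asymptotic properties of vortex-pair solutions for incompressible Euler equations in $\R^2$}, J. Differential Equations, 408 (2024), pp.~33--63; arXiv:2311.12039.

\bibitem{DDMP2}
{\sc J.~D\'avila, M.~del Pino, M.~Musso, and S.~Parmeshwar}, {\em Global in time vortex configurations for the 2D Euler equations}, arXiv:2310.07238.

\bibitem{DG}
{\sc M.~Dolce and T.~Gallay}, {\em The long way of a viscous vortex dipole}, arXiv:2407.13562.

\bibitem{FHM}
{\sc L.~Franzoi, T.~Hmidi, and R.~Montalto}, {\em Time-periodic vortices near translating symmetric dipole patches}, arXiv:2607.07613 (2026).

\bibitem{GT}
{\sc D.~Gilbarg and N.~S.~Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

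\bibitem{HM}
{\sc T.~Hmidi and J.~Mateu}, {\em Existence of corotating and counter-rotating vortex pairs for active scalar equations}, Comm. Math. Phys., 350 (2017), pp.~699--747.

\bibitem{LWZ}
{\sc Y.~Long, Y.~Wang, and C.~Zeng}, {\em Concentrated steady vorticities of the Euler equation on 2-d domains and their linear stability}, J. Differential Equations, 266 (2019), pp.~6661--6701.

\bibitem{norbury}
{\sc J.~Norbury}, {\em Steady planar vortex pairs in an ideal fluid}, Comm. Pure Appl. Math., 28 (1975), pp.~679--700.

\bibitem{SVS}
{\sc D.~Smets and J.~Van Schaftingen}, {\em Desingularization of vortices for the Euler equation}, Arch. Ration. Mech. Anal., 198 (2010), pp.~869--925.

\bibitem{turkington}
{\sc B.~Turkington}, {\em On steady vortex flow in two dimensions, I and II}, Comm. Partial Differential Equations, 8 (1983), pp.~999--1030 and 1031--1071.

\end{thebibliography}

\end{document}
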